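\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[$C^{1,\alpha}$ solutions of the $L_p$ Minkowski problem]{$C^{1,\alpha}$ solutions of the $L_p$ Minkowski problem\\ for $p<1$ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $-n<p<1$, and any measurable density lying between two positive constants, the $L_p$ Minkowski problem in $\R^n$ has a solution with $C^{1,\alpha}$ boundary. For every $p<1$ we characterise the solutions with $C^1$ boundary, and show that all of them are $C^{1,\alpha}$.
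\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, and let $\mathcal K_0^n$ be the family of convex bodies in $\R^n$ containing the origin $o$, possibly on the boundary. The support function and the surface area measure of $K$ are denoted by $h_K$ and $S_K$. The $L_p$ Minkowski problem, which goes back to Lutwak \cite{Lut}, consists in prescribing the measure $h_K^{1-p}dS_K$. Our subject is the equation
\begin{equation}\label{eq}
h_K^{1-p}\,dS_K=f\,d\HH^{n-1}\quad\text{on $S^{n-1}$},\qquad 0<\tau_1\leq f\leq\tau_2,
\end{equation}
where $p<1$, $f$ is a Borel function, $\tau_1,\tau_2$ are constants, and the unknown is $K\in\mathcal K_0^n$.

Chou and Wang \cite{CW} showed that \eqref{eq} is solvable if $-n<p<1$. For more general measures see Chen, Li and Zhu \cite{CLZ1,CLZ2} and Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY}. In the classical case $p=1$, the solution has $C^{1,\alpha}$ boundary by the work of Caffarelli \cite{Caf90,Caf91}. His theory also applies to \eqref{eq} when $o\in\inte K$, and this is automatic for $p\leq2-n$ by \cite{CW}.

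For $2-n<p<1$, a range which includes the logarithmic Minkowski problem if $n\geq3$, the origin may lie on $\pa K$. The set where $h_K$ vanishes is the normal cone $N(K,o)$. Equation \eqref{eq} says that $N(K,o)\cap S^{n-1}$ is an $\HH^{n-1}$-null set and that
\begin{equation}\label{decomposition}
dS_K=f\,h_K^{p-1}\,d\HH^{n-1}+dS_K^0,
\end{equation}
where $S_K^0$ is the restriction of $S_K$ to $N(K,o)\cap S^{n-1}$. Thus two difficulties appear: the density in \eqref{decomposition} is unbounded, and the equation does not prescribe the \emph{singular part} $S_K^0$.

The following statement collects results of Bianchi, B\"or\"oczky and Colesanti \cite[Theorems 1.1 and 1.2, Corollary 1.4]{BBC}, which build on \cite{Caf90,CW}. We write $F(K,u)$ for the face of $K$ with exterior normal $u$, and call an $(n-1)$-dimensional face a facet.

\begin{theorem}[Caffarelli; Chou, Wang; Bianchi, B\"or\"oczky, Colesanti]\label{known}
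Let $p<1$, and let $K\in\mathcal K_0^n$ solve \eqref{eq}.
\begin{enumerate}[(i)]
\item If $u\in S^{n-1}$ and $h_K(u)>0$, then $F(K,u)$ is a point, and $u$ is the only exterior unit normal at this point.
\item If $\dim N(K,o)\leq1$, then $\pa K$ is $C^1$.
\item If $n\leq3$, or $p<4-n$, or $S_K^0=0$, then $\pa K$ is $C^1$.
\item If $n=4,5$ and $\pa K$ is not $C^1$, then $\dim N(K,o)=2$ and $K$ has a facet.
\end{enumerate}
\end{theorem}

For smooth $f$, Choi, Kim and Lee \cite{CKL} obtain a curvature bound when $p\leq3-n$. The range $1<p<n$ leads instead to an obstacle problem, studied by Jin, Tu and Xiong \cite{JTX1,JTX2}. If $n\geq4$ and $4-n\leq p<1$, none of these results says that \eqref{eq} has even one solution with $C^1$ boundary. Our main theorem provides such a solution in every dimension, together with an estimate.

\begin{theorem}\label{existence}
Let $n\geq2$ and $-n<p<1$. Then \eqref{eq} has a solution $K\in\mathcal K_0^n$ with $C^{1,\alpha}$ boundary. Its Gauss map $\nu_K$ satisfies
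\begin{equation}\label{holder}
\|\nu_K(x)-\nu_K(x')\|\leq C\|x-x'\|^\alpha\quad\text{for $x,x'\in\pa K$},
\end{equation}
where $\alpha\in(0,1)$ and $C$ depend only on $n,p,\tau_1,\tau_2$.
\end{theorem}

Solutions of \eqref{eq} need not be unique, and the next theorem concerns all of them. We call a unit vector an \emph{extremal normal at $o$} if it spans an extremal ray of $N(K,o)$.

\begin{theorem}\label{regularity}
Let $n\geq2$ and $p<1$, and let $K\in\mathcal K_0^n$ solve \eqref{eq}.
\begin{enumerate}[(i)]
\item If $\dim N(K,o)\geq2$, then $\supp S_K^0$ is the closure of the set of extremal normals at $o$.
\item $\pa K$ is $C^1$ if and only if $\supp S_K^0$ contains at most one point.
\item If $\pa K$ is $C^1$, then it is $C^{1,\alpha}$. More precisely, if $K$ contains a ball of radius $r$ and $\diam K\leq R$, then \eqref{holder} holds with $\alpha$ and $C$ depending only on $n,p,\tau_1,\tau_2,r,R$.
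\end{enumerate}
\end{theorem}

The ball in Claim (iii) may have any centre. Hence the estimate does not deteriorate as the origin approaches $\pa K$, and it is informative even when $o\in\inte K$. One cannot replace $C^{1,\alpha}$ by $C^{1,1}$ in Claim (iii): for $3-n<p<1$, the solution in \cite[Example 4.2]{BBC} has a continuous density and is no better than $C^{1,1/(n+p-2)}$.

\begin{corollary}\label{cor}
Let $p<1$.
\begin{enumerate}[(i)]
\item If $n=4,5$, then a solution of \eqref{eq} either has $C^{1,\alpha}$ boundary, or has exactly two facets, both containing $o$.
\item Let $K_j$ solve \eqref{eq} for densities $\tau_1\leq f_j\leq\tau_2$, with $o\in\inte K_j$. If $K_j$ tends to a convex body $K$, then $\pa K$ is $C^{1,\alpha}$.
\end{enumerate}
\end{corollary}

It is asked in \cite{BBC} whether \emph{every} solution of \eqref{eq} is $C^1$. This paper does not decide that question, nor does it determine the best $\alpha$. It shows that the only possible obstruction is a singular part spread over several directions, and that for $-n<p<1$ this obstruction can always be avoided.

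Theorem~\ref{regularity} rests on the following estimate for a convex function $w$ on $\R^d$. Here and below $S_t=\{w\leq t\}$, and $\mu_w$ is the Monge-Amp\`ere measure of $w$.

\begin{prop}\label{key}
Let $\psi:(0,\infty)\to(0,\infty)$ be non-increasing with $\psi(t/2)\leq A\psi(t)$ for $t>0$. Let $w\geq0$ be convex on $\R^d$, $d\geq1$, with $w(o)=0$. Assume that $S_0$ has Lebesgue measure zero, that $S_T$ is compact for some $T>0$, and that for some $\Lambda\geq\lambda>0$,
\begin{equation}\label{pinch}
\lambda\,\psi(w)\leq\det D^2w\leq\Lambda\,\psi(w)\quad\text{on $S_T\setminus S_0$}
\end{equation}
in the sense of measure. If $\xi\neq o$ satisfies
\begin{equation}\label{nomass}
\mu_w\big(\{x\in S_0:\langle\xi,x\rangle>0\}\big)=0,
\end{equation}
then, for some $\theta\in(0,1)$ depending only on $d$, $A$ and $\Lambda/\lambda$,
\begin{equation}\label{shrink}
h_{S_{t/8}}(\xi)\leq\theta\,h_{S_t}(\xi)\quad\text{for $0<t\leq T$}.
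\end{equation}
\end{prop}

For constant $\psi$ this is part of Caffarelli's theory \cite{Caf90,Caf91}, and we follow his scheme of cutting a cap off the graph and estimating its Monge-Amp\`ere measure in two ways. The closest earlier result for unbounded $\psi$ is \cite[Proposition 3.4]{BBC}, which is qualitative and requires $\mu_w(S_0)=0$. The additional idea here is to split the cap according to the dyadic levels of $w$. A low sublevel set that reaches the cap is elongated, so it has large volume, and therefore the corresponding level has small measure. These measures form a geometric series, however singular $\psi$ is.

Section~\ref{secPrelim} fixes the notation. Section~\ref{secMA} proves Proposition~\ref{key}, and Section~\ref{secReg} proves Theorem~\ref{regularity}. In Section~\ref{secEx} we construct a solution whose singular part has at most one point in its support, and deduce Theorem~\ref{existence} and Corollary~\ref{cor}.

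\section{Notation and preliminaries}\label{secPrelim}

We refer to Schneider \cite{Sch} for convex geometry and to Guti\'errez \cite{Gut} for the Monge-Amp\`ere equation. Convex bodies are compact and have non-empty interior. The unit ball of $\R^d$ is $B^d$, and $|E|$ is the Lebesgue measure of $E\subset\R^d$. We write $E|a^\perp$ for the orthogonal projection of $E$ to $a^\perp$, and $E^\circ=\{q:\langle q,x\rangle\leq1\text{ for all }x\in E\}$ for the polar of $E$. The normal cone of a convex body $K$ at $x\in K$ is
$$
N(K,x)=\{u\in\R^n:h_K(u)=\langle x,u\rangle\}.
$$
It contains no line, and it is generated by its extremal rays.

By John's theorem, every convex body in $\R^d$ contains an ellipsoid whose dilate by the factor $d$ about its centre contains the body. By Minkowski's existence theorem, a finite Borel measure on $S^{n-1}$ with centroid $o$ which is not concentrated on a great subsphere equals $S_M$ for some convex body $M$. Minkowski's inequality states that
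\begin{equation}\label{minkowski}
\int_{S^{n-1}}h_K\,dS_M\geq n|K|^{\frac1n}|M|^{\frac{n-1}n},
\end{equation}
with equality if and only if the convex bodies $K$ and $M$ are homothetic.

For a convex function $w$ on $\R^d$ and a Borel set $\omega$, we set $\mu_w(\omega)=|\pa w(\omega)|$, where $\pa w$ is the subgradient. Inequalities involving $\det D^2w$ are understood as inequalities for $\mu_w$.

Given $e\in S^{n-1}$, let
$$
v(y)=h_K(e+y)\quad\text{and}\quad\pi(y)=\frac{e+y}{\|e+y\|}\qquad\text{for $y\in e^\perp$}.
$$
The map $\pi$ is $1$-Lipschitz. Since $\pa v(y)=F(K,\pi(y))|e^\perp$, we have
\begin{equation}\label{chart}
\mu_v(\omega)=\int_{\pi(\omega)}\langle u,e\rangle\,dS_K(u)\quad\text{for Borel $\omega\subset e^\perp$}.
\end{equation}
If $K$ solves \eqref{eq}, then $\{v=0\}$ is a null set and, by \cite[Lemma 3.1]{BBC},
\begin{equation}\label{flat}
\det D^2v=g\,v^{p-1}\ \text{ on $\{v>0\}$},\qquad g(y)=(1+\|y\|^2)^{-\frac{n+p}2}f(\pi(y)).
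\end{equation}

We will use the localisation theorem of \cite{Caf90}.

\begin{theorem}[Caffarelli]\label{caff}
Let $w\geq0$ be convex on an open convex set $\Omega\subset\R^d$, with $\det D^2w$ between two positive constants. If $\{w=0\}$ has more than one point, then it has no extremal point in $\Omega$.
\end{theorem}

\section{Estimates for Monge-Amp\`ere equations in Euclidean space}\label{secMA}

In this section $c_d$ and $C_d$ are positive constants depending only on $d$. We begin with two standard estimates.

\begin{lemma}\label{basic}
Let $S\subset\R^d$ be a convex body.
\begin{enumerate}[(i)]
\item Let $z\in\inte S$ and $\xi\neq o$, and put $W=h_S(\xi)+h_S(-\xi)$ and $\eta=h_S(\xi)-\langle\xi,z\rangle$. Then
$$
|(S-z)^\circ|\geq\frac{c_dW}{\eta\,|S|}.
$$
\item If $w$ is convex on $\R^d$, and $0\leq w\leq t$ and $\det D^2w\geq b$ hold on $S$, then $b\,|S|^2\leq C_d\,t^d$.
\end{enumerate}
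\end{lemma}

\begin{proof}
Claim (i) is affine invariant, so we may assume that $B^d\subset S\subset dB^d$. Then $(S-z)^\circ$ contains $\frac1{2d}B^d$ and the point $\xi/\eta$, whose norm is at least $W/(2d\eta)$. Their convex hull has volume at least $c_dW/\eta$, and $|S|\geq|B^d|$.

For Claim (ii), a volume preserving affine map allows us to assume that $\varrho B^d\subset S\subset d\varrho B^d$. On $\frac\varrho2B^d$ all subgradients of $w$ have norm at most $2t/\varrho$. Hence $b(\varrho/2)^d\leq(2t/\varrho)^d$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Fix $t\in(0,T]$, and rescale $\xi$ so that $h_{S_t}(\xi)=1$. Put $W=1+h_{S_t}(-\xi)$. Choose $z\in S_{t/8}$ with
$$
\langle\xi,z\rangle=h_{S_{t/8}}(\xi)=1-\eta.
$$
Here $\eta>0$ because $z\in\inte S_t$. We need a lower bound for $\eta$, so we may assume that $\eta\leq\frac18$. Define
$$
l(x)=t\big(\langle\xi,x\rangle-\tfrac12\big),\qquad\Omega=\{x\in S_t:w(x)<l(x)\}.
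$$
On $\pa S_t$ we have $w=t>l$. Therefore $\Omega$ is open and $w=l$ on $\pa\Omega$. Since $w\geq0$,
\begin{equation}\label{cap}
\langle\xi,x\rangle>\tfrac12\quad\text{for $x\in\Omega$}.
\end{equation}

\medskip
\textit{Step 1. A lower bound for $\mu_w(\Omega)$.}

We have $w(z)-l(z)\leq\frac t8-\frac{3t}8=-\frac t4$. Let $q$ be an interior point of $\frac t4(S_t-z)^\circ$. The function $w(x)-l(x)-\langle q,x-z\rangle$ is larger than $-\frac t4$ on $\pa\Omega$, and is at most $-\frac t4$ at $z$. It thus has a minimum in $\Omega$, which means that $q+t\xi\in\pa w(\Omega)$. Lemma~\ref{basic}~(i) gives
\begin{equation}\label{lower}
\mu_w(\Omega)\geq\Big(\frac t4\Big)^d|(S_t-z)^\circ|\geq\frac{c_d}\eta\cdot\frac{Wt^d}{|S_t|}.
\end{equation}

\medskip
\textit{Step 2. An upper bound for $\mu_w(\Omega)$.}

For $k\geq0$, let $t_k=2^{-k}t$ and $E_k=\{t_{k+1}<w\leq t_k\}$. As $\psi$ is non-increasing and $|S_0|=0$, we have $\det D^2w\geq\lambda\psi(t_k)$ on all of $S_{t_k}$. By \eqref{pinch} and Lemma~\ref{basic}~(ii),
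\begin{equation}\label{shell}
\mu_w(E_k)\leq\Lambda A\,\psi(t_k)\,|S_{t_k}|\leq C_d\frac{\Lambda A}\lambda\cdot\frac{t_k^d}{|S_{t_k}|}.
\end{equation}

Suppose that there is a point $a\in E_k\cap\Omega$, and let $P=\HH^{d-1}(S_t|a^\perp)$. By \eqref{cap}, chords of $S_t$ parallel to $a$ have length at most $2W\|a\|$, so $|S_t|\leq2W\|a\|P$. Next, $S_{t_k}$ contains $[o,a]$, and it contains $2^{-k}S_t$ by convexity of $w$. The length of the chords of $S_{t_k}$ parallel to $a$ is a concave function on $S_{t_k}|a^\perp$ with maximum at least $\|a\|$, so its mean is at least $\|a\|/d$. Consequently
$$
|S_{t_k}|\geq\frac{\|a\|}d\,2^{-k(d-1)}P\geq\frac{2^{-k(d-1)}}{2dW}\,|S_t|.
$$
Inserting this into \eqref{shell}, we obtain for every $k\geq0$ that
$$
\mu_w(E_k\cap\Omega)\leq C_d\frac{\Lambda A}\lambda\,2^{-k}\,\frac{Wt^d}{|S_t|}.
$$
Moreover $\mu_w(S_0\cap\Omega)=0$ by \eqref{nomass} and \eqref{cap}. Summation over $k$ yields
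\begin{equation}\label{upper}
\mu_w(\Omega)\leq C_d\frac{\Lambda A}\lambda\cdot\frac{Wt^d}{|S_t|}.
\end{equation}

Comparing \eqref{lower} and \eqref{upper} gives $\eta\geq c_d\lambda/(\Lambda A)$, which proves \eqref{shrink}.
\end{proof}

\begin{corollary}\label{growth}
Under the assumptions of Proposition~\ref{key}, define $\gamma$ by $\theta^\gamma=\frac18$. Then
$$
w(x)\geq\frac T8\left(\frac{\langle\xi,x\rangle}{h_{S_T}(\xi)}\right)^\gamma\quad\text{if $x\in S_T$ and $\langle\xi,x\rangle>0$}.
$$
\end{corollary}

\begin{proof}
If $w(x)\leq8^{-k}T$, then the quotient in brackets is at most $\theta^k$ by \eqref{shrink}. There is therefore a largest $k\geq0$ with $w(x)\leq8^{-k}T$, and for this $k$ we have $w(x)>\frac T8(\theta^k)^\gamma$.
\end{proof}

The next lemma is due to Caffarelli \cite{Caf91}. We include the proof, which is now immediate.

\begin{lemma}\label{sections}
Let $w\geq0$ be convex on $\R^d$ with $w(o)=0$. Assume that $S_T$ is compact and that $0<\lambda\leq\det D^2w\leq\Lambda$ on $S_T$. There are $\theta,\kappa\in(0,1)$ and $\gamma>0$, depending only on $d$ and $\Lambda/\lambda$, such that
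\begin{enumerate}[(i)]
\item $S_{t/8}\subset\theta S_t$ for $0<t\leq T$;
\item $w(x)\geq\frac T8\min\{1,(\|x\|/\diam S_T)^\gamma\}$ for $x\in\R^d$;
\item $-\kappa S_T\subset S_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\mu_w$ vanishes on $\inte S_0$, so this set is empty, and $|S_0|=\mu_w(S_0)=0$. Thus Proposition~\ref{key} and Corollary~\ref{growth} apply with $\psi\equiv1$ and every $\xi\neq o$, giving (i) and (ii).

As in Step 1 above, $\pa w(S_T)$ contains the interior of $TS_T^\circ$. The two parts of Lemma~\ref{basic} show that for $\xi\neq o$,
$$
c_d\,\frac{h_{S_T}(-\xi)}{h_{S_T}(\xi)}\cdot\frac{T^d}{|S_T|}\leq\mu_w(S_T)\leq\Lambda|S_T|\leq C_d\frac\Lambda\lambda\cdot\frac{T^d}{|S_T|}.
$$
This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{regularity}}\label{secReg}

Let $d=n-1$. Throughout this section $K$ is a solution of \eqref{eq} with
\begin{equation}\label{rR}
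x_0+rB^n\subset K\quad\text{and}\quad\diam K\leq R.
\end{equation}
In particular $K\subset RB^n$. Positive constants $c,C,\beta,\gamma$ depend only on $n,p,\tau_1,\tau_2,r,R$, and may change from line to line. We first record that Theorem~\ref{known}~(i) holds uniformly where $h_K$ is not small.

\begin{lemma}\label{modulus}
For every $\varrho>0$ there is $\delta>0$, depending only on $\varrho$ and $n,p,\tau_1,\tau_2,r,R$, with the following property. If $u,u'\in S^{n-1}$, $h_K(u)\geq r/6$, $x\in F(K,u)$ and $\|u-u'\|\geq\varrho$, then
$$
h_K(u')-\langle x,u'\rangle>\delta.
$$
\end{lemma}

\begin{proof}
Otherwise Blaschke's selection theorem yields solutions $K_j$ satisfying \eqref{rR} that tend to a convex body $L$, and a point $x\in\pa L$ having two different unit normals $u,u'$, with $h_L(u)\geq r/6$. Since $h_L$ is linear on $N(L,x)$, it is positive at a unit vector $e$ spanning an extremal ray of this cone.

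By \eqref{decomposition} and the weak convergence $S_{K_j}\to S_L$, the measure $S_L$ has a density between positive constants near $e$. According to \eqref{chart}, Theorem~\ref{caff} applies to $w(y)=h_L(e+y)-\langle x,e+y\rangle$ in a small ball around $o$ in $e^\perp$. But $o$ is an extremal point of $\{w=0\}$, and this convex set has other points because $\dim N(L,x)\geq2$. This is a contradiction.
\end{proof}

Choose $e\in S^{n-1}$ with $x_0=-\|x_0\|e$, and let $v$ and $\pi$ be as in Section~\ref{secPrelim}. The function $v$ is $R$-Lipschitz and $v(o)\leq R$. From $h_K(u)\geq\langle x_0,u\rangle+r\|u\|$ we get
\begin{equation}\label{bounded}
\|e+y\|\leq5R/r\quad\text{for $y\in D=\{v\leq4R\}$}.
\end{equation}
Hence the function $g$ in \eqref{flat} satisfies $c\leq g\leq C$ on $D$. The same lower bound for $h_K$ shows that a unit vector $u$ with $h_K(u)\leq r/2$ has $\langle u,e\rangle\geq r/(2R)$. Therefore
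\begin{equation}\label{low}
\{u\in S^{n-1}:h_K(u)\leq r/2\}\subset\pi(\{v\leq R\}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{regularity}]
\emph{Claim (i).} Suppose that a unit vector $u\in N(K,o)$ is not an extremal normal. Then $u=u_1+u_2$ with linearly independent $u_1,u_2\in N(K,o)$. For $x\in F(K,u)$, the numbers $\langle x,u_1\rangle$ and $\langle x,u_2\rangle$ are non-positive with sum zero, so both $u_1$ and $u_2$ are normals at $x$. The boundary points with more than one unit normal form an $\HH^{n-1}$-null set. Thus $S_K^0$ is concentrated on the extremal normals at $o$.

For the converse, let $Z=\{v=0\}$, and let $\Sigma$ be the support of the restriction of $\mu_v$ to $Z$. By \eqref{bounded}, \eqref{low} and \eqref{chart}, $Z$ is compact, $\pi(Z)=N(K,o)\cap S^{n-1}$ and $\pi(\Sigma)=\supp S_K^0$. Extremal points of $Z$ correspond to extremal normals at $o$.

Suppose that an extremal point $z$ of $Z$ is not in $\Sigma$. As $\dim N(K,o)\geq2$, there is $z'\in Z\setminus\{z\}$. The compact convex set $Q=\conv(\Sigma\cup\{z'\})$ lies in $Z\setminus\{z\}$. Let $y_0$ be its point nearest to $z$, and let $\xi=z-y_0$. Then $\langle\xi,y-y_0\rangle\leq0$ for $y\in\Sigma$. Hence $w(y)=v(y_0+y)$ satisfies \eqref{nomass}, as well as the other assumptions of Proposition~\ref{key} with $\psi(t)=t^{p-1}$ and $T=R$. Corollary~\ref{growth} gives $v(z)=w(\xi)>0$, which is absurd.

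\medskip
\emph{Claim (ii).} If $\dim N(K,o)\geq2$, then there are at least two extremal normals at $o$, and they belong to $\supp S_K^0$ by Claim (i). In this case $\pa K$ is not $C^1$. If $\dim N(K,o)\leq1$, then $\supp S_K^0$ has at most one point, and $\pa K$ is $C^1$ by Theorem~\ref{known}~(ii).

\medskip
\emph{Claim (iii).} Since $\pa K$ is $C^1$, the function $v$ is strictly convex. It is differentiable on $\{v>0\}$ by Theorem~\ref{known}~(i). We proceed in three steps.

\medskip
\textit{Step 1. If $y_0$ is the minimum point of $v$, then}
\begin{equation}\label{loj}
v(y)\geq c\|y-y_0\|^\gamma\quad\text{\textit{whenever $v(y)\leq R$}}.
\end{equation}

Let $m=v(y_0)\in[0,R]$, $w(y)=v(y_0+y)-m$ and $\psi(t)=(t+m)^{p-1}$. Then $\psi(t/2)\leq2^{1-p}\psi(t)$, whatever the value of $m$. Since $\{w=0\}=\{o\}$, condition \eqref{nomass} holds for every $\xi$. Now \eqref{loj} follows from \eqref{bounded} and Corollary~\ref{growth} with $T=R$ and $\xi=y-y_0$.

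\medskip
\textit{Step 2. The height of the sections on which $v$ is comparable to a constant.}

For $y$ with $0<v(y)\leq2R$, let $l_y$ be the affine function tangent to $v$ at $y$, and put
$$
w_y=v-l_y,\qquad S(y,s)=\{w_y\leq s\}.
$$
By strict convexity, these sets are compact and shrink to $y$ as $s\to0$. Let $H(y)$ be the largest $s\in(0,v(y)]$ such that
$$
\tfrac12v(y)\leq v\leq2v(y)\quad\text{on $S(y,s)$}.
$$
The set $S(y,H(y))$ lies in $D$. On it, $\det D^2w_y$ lies between two positive numbers whose ratio is at most $C$, by \eqref{flat}. Thus Lemma~\ref{sections} applies to $w_y(y+\cdot)$ with $T=H(y)$, and with $\theta,\kappa,\gamma$ independent of $y$. We claim that
\begin{equation}\label{height}
H(y)\geq c\,v(y)^\beta\quad\text{if $0<v(y)\leq R$}.
\end{equation}

First let $R\leq v(y)\leq2R$. Then $h_K(\pi(y))\geq r/6$ by \eqref{bounded}. If $F(K,\pi(y))=\{x\}$, we have
\begin{equation}\label{excess}
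w_y(y')=\|e+y'\|\,\big(h_K(\pi(y'))-\langle x,\pi(y')\rangle\big)\quad\text{for $y'\in e^\perp$};
\end{equation}
this formula holds whenever $w_y$ is defined. By \eqref{bounded} and Lemma~\ref{modulus}, we have $\|y'-y\|\leq\frac12$ for $y'\in S(y,c)$ if $c$ is small enough. As $v$ is $R$-Lipschitz, it follows that
\begin{equation}\label{top}
H(y)\geq c\quad\text{if $R\leq v(y)\leq2R$}.
\end{equation}

Next let $t=v(y)\in(0,R]$, and assume that $H=H(y)\leq t/4$. We construct a point $y^+$ such that
\begin{equation}\label{step}
(1+\tfrac\kappa4)\,t\leq v(y^+)\leq2t\quad\text{and}\quad H(y^+)\leq C\,H.
\end{equation}
By the maximality of $H$, there is $a\in S(y,H)$ with $v(a)=2t$ or $v(a)=t/2$. In the first case $l_y(a)\geq\frac74t$, and we put $b=a$. In the second case $l_y(a)\leq t/2$, and we put $b=y-\kappa(a-y)$. In view of Lemma~\ref{sections}~(iii), in both cases
$$
b\in S(y,H)\quad\text{and}\quad l_y(b)\geq(1+\tfrac\kappa2)\,t.
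$$
The midpoint $y^+=(y+b)/2$ therefore satisfies the first part of \eqref{step}. In addition,
$$
w_{y^+}(y)\leq w_{y^+}(y)+w_{y^+}(b)=v(y)+v(b)-2v(y^+)=w_y(b)-2w_y(y^+)\leq H.
$$
Suppose that $H(y^+)\geq8^kH$ for an integer $k\geq0$. Then $y\in S(y^+,8^{-k}H(y^+))$, so Lemma~\ref{sections}~(i) shows that $z=y^++\theta^{-k}(y-y^+)$ belongs to $S(y^+,H(y^+))$. Using $H(y^+)\leq v(y^+)$ and $l_{y^+}(y)\leq t$, we find
$$
0\leq v(z)\leq l_{y^+}(z)+H(y^+)\leq2v(y^+)-\theta^{-k}\big(v(y^+)-t\big)\leq4t-\theta^{-k}\tfrac\kappa4\,t.
$$
Thus $\theta^{-k}\leq16/\kappa$. This bounds $k$ and completes the proof of \eqref{step}.

Now start from any $y$ with $t=v(y)\in(0,R]$, and repeat the passage from $y$ to $y^+$ as long as its assumptions hold. After $j\leq1+C\log(R/t)$ steps, possibly none, we arrive at a point $y^*$ such that either $R<v(y^*)\leq2R$ or $H(y^*)>v(y^*)/4\geq t/4$. In both cases $H(y^*)\geq ct$, using \eqref{top} in the first. Hence $H(y)\geq C^{-j}ct$, which is \eqref{height}.

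\medskip
\textit{Step 3. The H\"older estimate.}

Let $x,x'\in\pa K$ have unit normals $u\neq u'$. We have
\begin{equation}\label{monotone}
\langle x-x',u-u'\rangle=\big(h_K(u')-\langle x,u'\rangle\big)+\big(h_K(u)-\langle x',u\rangle\big),
\end{equation}
and both terms on the right are non-negative. We show that, possibly after exchanging $x$ and $x'$,
\begin{equation}\label{goal}
h_K(u')-\langle x,u'\rangle\geq c\|u-u'\|^\gamma.
\end{equation}

Suppose first that $h_K(u),h_K(u')\leq r/2$. By \eqref{low}, $u=\pi(y)$ and $u'=\pi(y')$ with $v(y),v(y')\leq R$. Put $\varrho=\|y-y'\|$, so that $\|u-u'\|\leq\varrho\leq C$. We may assume that $\|y-y_0\|\geq\varrho/2$. Then \eqref{loj} and \eqref{height} give $H(y)\geq c\varrho^{\beta\gamma}$, and Lemma~\ref{sections}~(ii) gives $w_y(y')\geq cH(y)\varrho^\gamma$. Together with \eqref{excess} and \eqref{bounded}, this proves \eqref{goal} with a larger exponent.

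In the remaining case we may assume that $h_K(u)>r/2$. If $\|u-u'\|\geq1$, then \eqref{goal} follows from Lemma~\ref{modulus}. Otherwise $u'=(u+y')/\|u+y'\|$ for some $y'\in u^\perp$ with $\|u-u'\|\leq\|y'\|\leq\sqrt3$. Consider
$$
w(y)=h_K(u+y)-\langle x,u+y\rangle,\qquad y\in u^\perp.
$$
By Lemma~\ref{modulus}, $\{w\leq c\}$ is contained in the ball $\|y\|\leq r/(4R)$ if $c$ is small enough. In this ball $r/4\leq h_K(u+y)\leq2R$, so $\det D^2w$ lies between positive constants by \eqref{flat}, applied with $u$ in place of $e$. Lemma~\ref{sections}~(ii) yields $w(y')\geq c\|y'\|^\gamma$, and \eqref{goal} follows again.

We may take $\gamma>2$ in \eqref{goal}. By \eqref{monotone}, $c\|u-u'\|^{\gamma-1}\leq\|x-x'\|$, which is \eqref{holder} with $\alpha=1/(\gamma-1)$.
\end{proof}

\section{Proofs of Theorem~\ref{existence} and Corollary~\ref{cor}}\label{secEx}

We use the variational problem of Chou and Wang \cite{CW}. In \cite{CW} and \cite{BBCY} it is regularised, in order to keep the optimal centre away from the boundary. We instead let the centre reach the boundary, and compare the minimiser with the solution of a classical Minkowski problem. Comparisons of this kind are familiar from the theory of curvature images, see for instance Ivaki \cite{Iva}.

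\begin{prop}\label{oneatom}
If $-n<p<1$, then \eqref{eq} has a solution $K\in\mathcal K_0^n$ such that $\supp S_K^0$ contains at most one point. It satisfies \eqref{rR} with $r,R>0$ depending only on $n,p,\tau_1,\tau_2$.
\end{prop}

\begin{proof}
In this proof constants depend only on $n,p,\tau_1,\tau_2$, integrals are over $S^{n-1}$, and $d\mu=f\,d\HH^{n-1}$. Let $\phi(t)=t^p/p$ if $p\neq0$ and $\phi(t)=\log t$ if $p=0$, extended to $t=0$ by its limit. This function is increasing and concave. For a convex body $L$ and $\xi\in L$, define
$$
\Phi(L,\xi)=\int\phi\big(h_L(u)-\langle\xi,u\rangle\big)\,d\mu(u),\qquad\E(L)=\sup_{\xi\in L}\Phi(L,\xi).
$$
The function $\Phi(L,\cdot)$ is concave and finite on $\inte L$, and it is upper semicontinuous on $L$ by Fatou's lemma. So the supremum is attained, and it equals the supremum over $\inte L$. If $L_j\to L$, then $\Phi(L_j,\xi)\to\Phi(L,\xi)$ for $\xi\in\inte L$. Hence $\E$ is lower semicontinuous. It is also translation invariant.

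\medskip
\textit{Step 1. The functional $\E$ has a minimum among bodies of volume one.}

Let $|L|=1$. After a translation, $E\subset L\subset nE$ for an ellipsoid $E$ centred at $o$, and
$$
\E(L)\geq\int\phi(h_E)\,d\mu.
$$
If the longest semiaxis of $E$ has length $\ell$ and direction $e$, then $h_E(u)\geq\ell|\langle u,e\rangle|$. For $0\leq p<1$ it follows that $\E(L)\to\infty$ as $\ell\to\infty$.

For $-n<p<0$ we use $\int h_E^{-n}d\HH^{n-1}=n|E^\circ|\leq C$. We apply H\"older's inequality on the set $\{|\langle u,e\rangle|\leq\ell^{-1/2}\}$, whose measure is at most $C\ell^{-1/2}$, and the bound $h_E\geq\ell^{1/2}$ on its complement. This gives
$$
\int h_E^p\,d\mu\leq C\ell^{-\frac{n+p}{2n}}+C\ell^{\frac p2},
$$
so $\E(L)\to0$ as $\ell\to\infty$. Both limits are uniform in $f$.

On the other hand, the ball $\varrho B^n$ of volume one has $\E(\varrho B^n)\leq\phi(2\varrho)\mu(S^{n-1})$. This is at most $C$, and it is at most $-c<0$ if $p<0$. Thus every body of volume one with $\E(L)\leq\E(\varrho B^n)$ has diameter at most a constant $R_0$. By Blaschke's selection theorem there is a minimiser $K$. Since $|K|=1$ and $\diam K\leq R_0$, its inradius is at least a constant $r_0>0$.

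We translate $K$ so that $o\in K$ and $\E(K)=\Phi(K,o)$, and write $h=h_K$. The number $\E(K)/\mu(S^{n-1})$ lies between $\phi(r_0)$ and $\phi(R_0)$. Therefore, with $h^0=1$ when $p=0$,
\begin{equation}\label{normalisation}
c\leq\int h^p\,d\mu\leq C.
\end{equation}

\medskip
\textit{Step 2. The function $h^{p-1}$ is integrable, and the vector}
$$
a=-\int u\,h(u)^{p-1}\,d\mu(u)
$$
\textit{satisfies $h_K(a)=0$.}

The function $\phi(h)$ is integrable, since $\Phi(K,o)$ is finite. Let $\xi+\varepsilon B^n\subset K$ with $\varepsilon>0$. For $0<s\leq1$, the functions
$$
q_s(u)=\frac{\phi(h(u)-s\langle\xi,u\rangle)-\phi(h(u))}s
$$
are integrable, and $\int q_s\,d\mu\leq0$ because $o$ maximises $\Phi(K,\cdot)$. As $s$ decreases to $0$, concavity shows that $q_s(u)$ increases to $-\langle\xi,u\rangle h(u)^{p-1}$ for almost every $u$. Since $-\langle\xi,u\rangle\geq\varepsilon-h(u)$, this limit is at least $\varepsilon h^{p-1}-h^p$; in particular it is $+\infty$ where $h=0$. By monotone convergence,
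$$
\varepsilon\int h^{p-1}d\mu-\int h^p\,d\mu\leq-\int\langle\xi,u\rangle h(u)^{p-1}\,d\mu(u)\leq0.
$$
Hence $h>0$ almost everywhere, $h^{p-1}$ is integrable, and $\langle a,\xi\rangle\leq0$ for every $\xi\in\inte K$. As $o\in K$, we conclude that $h_K(a)=0$.

\medskip
\textit{Step 3. Identification of $S_K$.}

Define the measure
$$
d\sigma=h^{p-1}d\mu+\|a\|\,d\delta_{a/\|a\|},
$$
omitting the last term if $a=o$. It is finite, its centroid is $o$, and its support is $S^{n-1}$. By Minkowski's existence theorem, $\sigma=S_M$ for a convex body $M$.

Let $L$ be any convex body and $\xi\in L$. The concavity of $\phi$ gives
\begin{align*}
\Phi(L,\xi)&\leq\Phi(K,o)+\int\big(h_L(u)-\langle\xi,u\rangle-h(u)\big)h(u)^{p-1}\,d\mu(u)\\
&=\E(K)+\int(h_L-h)h^{p-1}\,d\mu+\langle a,\xi\rangle.
\end{align*}
By Step 2, $\langle a,\xi\rangle\leq h_L(a)=h_L(a)-h_K(a)$. Therefore
$$
\E(L)\leq\E(K)+\int(h_L-h_K)\,dS_M.
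$$
We take $L=|M|^{-1/n}M$. The minimality of $K$ yields
$$
\int h_K\,dS_M\leq\int h_L\,dS_M=n|M|^{\frac{n-1}n}.
$$
Thus equality holds in \eqref{minkowski}, and $K$ is homothetic to $M$. So $S_K=b\,\sigma$ for some $b>0$.

Since $h$ vanishes at $a$ and is positive almost everywhere, we obtain $h^{1-p}dS_K=b\,d\mu$. The restriction of $S_K$ to $\{h=0\}$ is $b\|a\|\delta_{a/\|a\|}$, or zero if $a=o$. Moreover
$$
n=\int h\,dS_K=b\int h^p\,d\mu,
$$
so $c\leq b\leq C$ by \eqref{normalisation}. The body $b^{-1/(n-p)}K$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Let $K$ be the solution given by Proposition~\ref{oneatom}. Its boundary is $C^1$ by Theorem~\ref{regularity}~(ii). Theorem~\ref{regularity}~(iii) gives \eqref{holder}, with constants depending only on $n,p,\tau_1,\tau_2$, because this is true of $r$ and $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
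For Claim (i), let $K$ be a solution whose boundary is not $C^{1,\alpha}$ for any $\alpha>0$. By Theorem~\ref{regularity}~(iii) it is not $C^1$, so $\dim N(K,o)=2$ by Theorem~\ref{known}~(iv). There are then exactly two extremal normals $u_1,u_2$ at $o$, and $\supp S_K^0=\{u_1,u_2\}$ by Theorem~\ref{regularity}~(i). In view of \eqref{decomposition}, the atoms of $S_K$ are exactly $u_1$ and $u_2$. Hence the facets of $K$ are $F(K,u_1)$ and $F(K,u_2)$, and both contain $o$.

For Claim (ii), the bodies $K_j$ satisfy \eqref{rR} with common $r$ and $R$, and have $C^1$ boundary by Theorem~\ref{known}~(ii). They therefore satisfy \eqref{holder} with common constants. Let $u$ be an exterior unit normal to $K$ at $x$, and let $x_j$ be the point of $K_j$ nearest to $x+u$. Then $x_j\to x$ and $\nu_{K_j}(x_j)\to u$. Passing to the limit, we get $\|u-u'\|\leq C\|x-x'\|^\alpha$ for arbitrary exterior unit normals $u$ at $x$ and $u'$ at $x'$. Thus $\pa K$ is $C^{1,\alpha}$.
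\end{proof}

\end{document}
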